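\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cs}{\mathcal S}
\newcommand{\va}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\xbm}{(X,\cb,\mu)}
\newcommand{\ycn}{(Y,\cc,\nu)}
\newcommand{\tfs}{T_{\varphi,\mathcal S}}
\newcommand{\lf}{\Lambda_\varphi}
\newcommand{\svf}{\Sigma_\varphi}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Orbit closures and mixing properties\\ of Rokhlin cocycle extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tfs(x,y)=(Tx,S_{\va(x)}y)$, where $\cs=(S_g)_{g\in G}$ is a probability
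preserving action of a locally compact Abelian group and $\va:X\to G$ is
measurable. Lema\'nczyk and Parreau proved that if ergodicity (mild mixing,
mixing) fails to pass from $T$ to $\tfs$, then $x\mapsto S_{\va(x)}$ is a
coboundary (a quasi-coboundary) on a non-trivial factor of $\cs$, and they
described this factor spectrally. We give a short elementary proof of their
theorem, the spectral description included. It rests on the observation that
the fibres of an invariant or rigid function lie in a single orbit closure of
$\cs$, and that such an orbit closure is a group of automorphisms of a factor.
\end{abstract}

\section*{Introduction}

A weakly mixing compact Abelian group extension of an automorphism $T$ is
mixing if $T$ is mixing (Rudolph \cite{Ru1}), and mildly mixing if $T$ is
mildly mixing (see \cite{Ro}). One can replace the rotations of a compact
group by an arbitrary action $\cs=(S_g)_{g\in G}$ of a second countable locally
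compact Abelian group $G$ on a probability space $\ycn$. Given $T$ acting on
$\xbm$ and a measurable $\va:X\to G$, this produces the automorphism
$$
\tfs(x,y)=(Tx,S_{\va(x)}y)
$$
of $(X\times Y,\mu\ot\nu)$. The lifting problem for such extensions goes back
to \cite{Ru2}. Their ergodicity was characterized in \cite{Le-Le}, and a
sufficient condition for mixing was found in \cite{Le-Pa1}.

In \cite{Le-Pa2}, Lema\'nczyk and Parreau showed that there is only one
obstruction. If $T$ is ergodic, mildly mixing or mixing and $\tfs$ is not,
then on some non-trivial factor of $\cs$ the Rokhlin cocycle
$x\mapsto S_{\va(x)}$ is cohomologous to a constant $U$ which is, respectively,
the identity, rigid, or not mixing. The obstruction is located in the spectral
subspace of $\cs$ given by the characters $\chi$ for which $\chi\circ\va$ is a
coboundary (in the first case) or a quasi-coboundary (in the other two). The
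full statement is Theorem~\ref{main} below.\footnote{The paper \cite{Le-Pa2}
also contains results on eigenvalues, relative weak mixing, recurrent cocycles
and multiple mixing, which are not discussed here.}

The proof in \cite{Le-Pa2}, the only one we know of, obtains the factors from
the theory of saturated subgroups of Host, M\'ela and Parreau \cite{Ho-Me-Pa}.
Transfer operators are built by measurable selection in the unitary group and
are then replaced by automorphisms. Mild mixing is treated by means of
idempotents in the semigroup of self-joinings, and mixing by an appeal to the
proof of Theorem~7.1 of \cite{Le-Pa1}.

The proof given here needs none of these steps. We start from an invariant or
rigid function $F$ of $\tfs$. The $\cs$-orbit closure of $F(x,\cdot)$ is then
an invariant or rigid function of $x$, so it is constant. This means that
$F(x,\cdot)=W_xh$ for a fixed $h$ and a uniquely determined automorphism $W_x$
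of the factor generated by $h$, and $W$ is the required transfer function
(Proposition~\ref{key}). Ergodicity and mild mixing are thus handled by the
same argument. The mixing case is reduced, by one application of the
Cauchy--Schwarz inequality, to the ergodic case over $T\times T$. Apart from
the textbook facts recalled in Section~\ref{prel}, we use only the mean
ergodic theorem. Spectral measures serve only to identify the factors once
they have been constructed.

Several of the ingredients have a history. Reducing a cocycle by means of an
equivariant map with values in one orbit is the idea of the cocycle reduction
lemma (see \cite{Zi}, Section~5.2), and related arguments for groups with an
invariant metric appear in \cite{Po} and \cite{Fur}. The group structure on an
orbit closure of commuting isometries is familiar from the Halmos--von Neumann
theorem. Lemma~\ref{square} is known, and we prove it only to keep the paper
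self-contained. The passage to $T\times T$ is used for circle valued cocycles
in \cite{Le-Pa2}, Section~2.3, and our estimate in Section~\ref{secmix} is a
van der Corput type substitute for the joining argument given there.

\section{Preliminaries}\label{prel}

All probability spaces are standard and $\sigma$-algebras are taken modulo
null sets. Groups are written multiplicatively. For general background see
\cite{Gl}.

\subsection{Automorphisms and rigid functions}

An automorphism $T$ is identified with the unitary operator
$f\mapsto f\circ T$. For a $\sigma$-algebra $\ca\subset\cc$, the automorphisms
of the corresponding quotient space form a closed subgroup $\Aut(\ca)$ of the
unitary group of $L^2(\ca)$, which is Polish in the strong operator topology.

A function $f\in L^2\xbm$ is {\em rigid} if $T^{n_i}f\to f$ for some
$n_i\to\infty$, and $T$ is {\em rigid} if $T^{n_i}\to\Id$ for some
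$n_i\to\infty$. One calls $T$ {\em mildly mixing} if all its rigid functions
are constant or, equivalently, if it has no non-trivial rigid factor
\cite{Fu-We}. Mixing implies mild mixing, which implies weak mixing, and all
Cartesian powers of a weakly mixing automorphism are ergodic.

\subsection{$G$-actions and their factors}

We fix a measurable action $\cs$ of $G$ on $\ycn$ and put $H=L^2\ycn$. The
representation of $G$ on $H$ is strongly continuous. A {\em factor} of $\cs$ is
an $\cs$-invariant $\sigma$-algebra $\ca\subset\cc$. For a factor $\ca$ let
$$
K(\ca)=\ov{\{S_g|_{\ca}:\ g\in G\}}\subset\Aut(\ca).
$$
This is an Abelian Polish group. If $\ca'\subset\ca$ is another factor,
restriction is a continuous homomorphism from $K(\ca)$ to $K(\ca')$.

The spectral measure $\sigma_h$ of $h\in H$ is the measure on $\widehat G$
such that $\langle S_gh,h\rangle=\int\chi(g)\,d\sigma_h(\chi)$. For a Borel set
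$B\subset\widehat G$, let $H_B$ be the closed subspace of those $h$ for which
$\sigma_h$ is carried by $B$. By the spectral theorem,
$H_B^\perp=\{h:\sigma_h(B)=0\}$.

\subsection{Cocycles and skew products}

Let $\psi$ be a measurable map from $X$ to an Abelian Polish group $K$. We
write $\psi^{(n)}(x)=\psi(x)\psi(Tx)\cdots\psi(T^{n-1}x)$ and $\psi^{(0)}=1$.
We say that $\psi$ is a {\em quasi-coboundary in} $K$ if
$\psi(x)=c\,w(x)w(Tx)^{-1}$ a.e.\ for some $c\in K$ and some measurable
$w:X\to K$, and a {\em coboundary in} $K$ if one can take $c=1$. Put\footnote{The
proofs below show that these sets are Borel in the cases where we use them.}
\begin{align*}
\lf&=\{\chi\in\widehat G:\ \chi\circ\va\text{ is a coboundary in }\mathbb T\},\\
\svf&=\{\chi\in\widehat G:\ \chi\circ\va\text{ is a quasi-coboundary in }\mathbb T\}.
\end{align*}

From now on we write $R=\tfs$. We regard $F\in L^2(\mu\ot\nu)$ as the map
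$x\mapsto F(x,\cdot)$ in $L^2(X;H)$. Then $F$ is $\cb\ot\ca$-measurable exactly
when $F(x)\in L^2(\ca)$ a.e., and
\begin{equation}\label{iter}
(R^nF)(x)=S_{\va^{(n)}(x)}F(T^nx).
\end{equation}
Suppose that for a factor $\ca$, some $U\in K(\ca)$ and a measurable
$W:X\to K(\ca)$ we have
\begin{equation}\label{coh}
S_{\va(x)}|_{\ca}=U\,W_xW_{Tx}^{-1}\quad\text{for a.e. }x.
\end{equation}
Then $(JF)(x)=W_xF(x)$ defines an automorphism $J$ of $\cb\ot\ca$ which is the
identity on $\cb$, and $RJ=J(T\times U)$ as operators on $L^2(\cb\ot\ca)$. In
other words, (\ref{coh}) makes $R|_{\cb\ot\ca}$ {\em relatively isomorphic} to
$T\times U$.

\section{Tools}

\subsection{Orbit closures as groups of automorphisms}

For $h\in H$, let $O(h)$ be the norm closure of $\{S_gh:g\in G\}$ and let
$\ca_h$ be the factor generated by the functions $S_gh$, $g\in G$.

\begin{Lemma}\label{orbit}
The map $V\mapsto Vh$ is a homeomorphism of $K(\ca_h)$ onto $O(h)$.
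\end{Lemma}

\begin{proof}
The map is continuous and takes its values in $O(h)$. We claim that if
$V_n\in K(\ca_h)$ and $(V_nh)$ converges, then $(V_n)$ converges in
$K(\ca_h)$. Let $f=u(S_{g_1}h,\dots,S_{g_m}h)$, where
$u:\mathbb C^m\to\mathbb C$ is bounded and continuous. Then
$$
V_nf=u(S_{g_1}V_nh,\dots,S_{g_m}V_nh)
$$
converges in measure and boundedly, hence in $L^2$. Such functions $f$ are
dense in $L^2(\ca_h)$, so $(V_n)$ converges strongly. By commutativity,
$\|V_n^{-1}f-V_m^{-1}f\|=\|V_mf-V_nf\|$, so the inverses converge too. The
limit is therefore unitary, and the claim follows.

Applied with $V_n=S_{g_n}|_{\ca_h}$, the claim gives surjectivity. Applied to
a sequence $V,V',V,V',\dots$ with $Vh=V'h$, it gives injectivity. It then also
says that the inverse map is continuous.
\end{proof}

\subsection{Cohomology from an invariant or rigid function}

Call a sequence $(n_i)$ of positive integers {\em non-rigid} for $T$ if the
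only $f\in L^2\xbm$ with $T^{n_i}f\to f$ are the constants. We do not require
that $n_i\to\infty$. Thus $T$ is ergodic if and only if $(1,1,\dots)$ is
non-rigid, and $T$ is mildly mixing if and only if every sequence tending to
infinity is non-rigid.

\begin{Lemma}\label{const}
Let $(n_i)$ be non-rigid for $T$, and let $a$ be a measurable map from $X$ to a
separable pseudometric space $(Z,d)$. If $d(a(T^{n_i}x),a(x))\to0$ in measure,
then there is $z_0\in Z$ such that $d(a(x),z_0)=0$ a.e.
\end{Lemma}

\begin{proof}
The functions $f_z(x)=\min(1,d(a(x),z))$ satisfy $T^{n_i}f_z\to f_z$ in $L^2$.
Hence, for $z$ in a countable dense set, they are all constant on one set
$X_0$ of full measure. Take $x_0\in X_0$ and let $z$ tend to $z_0=a(x_0)$.
\end{proof}

\begin{Prop}\label{key}
Let $(n_i)$ be non-rigid for $T$ and let $F\in L^2(X;H)$ satisfy
$R^{n_i}F\to F$. Then there are $h\in H$, $U\in K(\ca_h)$ and a measurable
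$W:X\to K(\ca_h)$ such that {\rm(\ref{coh})} holds on $\ca_h$,
$$
F(x)=W_xh\ \text{ a.e.},\qquad\text{and}\qquad U^{n_i}\to\Id.
$$
\end{Prop}

\begin{proof}
Put $\vep_n(x)=\|(R^nF)(x)-F(x)\|$, so that $\vep_{n_i}\to0$ in $L^2\xbm$. The
formula $d(v,v')=\inf_g\|v-S_gv'\|$ defines a pseudometric on $H$. It is
dominated by the norm distance, so $(H,d)$ is separable and $F$ is measurable
for it. By (\ref{iter}),
$$
d(F(T^nx),F(x))\le\vep_n(x).
$$
Lemma~\ref{const} gives $h\in H$ such that $F(x)\in O(h)$ a.e. By
Lemma~\ref{orbit}, $F(x)=W_xh$ for a measurable $W:X\to K(\ca_h)$.

Again by Lemma~\ref{orbit}, $\delta(V,V')=\|Vh-V'h\|$ is a metric defining the
topology of $K(\ca_h)$, and it is clearly translation invariant. Let
$\psi(x)=S_{\va(x)}|_{\ca_h}W_{Tx}W_x^{-1}$. Then
$(R^nF)(x)=W_x\psi^{(n)}(x)h$, whence
\begin{equation}\label{eps}
\delta(\psi^{(n)}(x),\Id)=\vep_n(x).
\end{equation}
Since $\psi(T^nx)\psi(x)^{-1}=\psi^{(n)}(Tx)\psi^{(n)}(x)^{-1}$, we obtain
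$$
\delta(\psi(T^nx),\psi(x))\le\vep_n(Tx)+\vep_n(x).
$$
By Lemma~\ref{const} once more, $\psi$ is a.e.\ equal to a constant $U$. This
is (\ref{coh}), and (\ref{eps}) shows that $U^{n_i}\to\Id$.
\end{proof}

\subsection{Quasi-coboundaries and the Cartesian square}

Given a cocycle $\psi$ over $T$, let $\psi^*(x,x')=\psi(x)\psi(x')^{-1}$,
regarded as a cocycle over $T\times T$. For the next lemma compare
\cite{Mo-Sch}, the Appendix of \cite{Le-Pa1}, and the untwisting theorems of
\cite{Po} and \cite{Fur}.

\begin{Lemma}\label{square}
Let $T$ be weakly mixing and let $K$ be an Abelian Polish group. A measurable
$\psi:X\to K$ is a quasi-coboundary in $K$ if and only if $\psi^*$ is a
coboundary in $K$.
\end{Lemma}

\begin{proof}
If $\psi=c\,w/w\circ T$, then $\psi^*=w^*/w^*\circ(T\times T)$. Conversely, let
$\psi^*=v/v\circ(T\times T)$. As $\psi^*(x,x')\psi^*(x',x'')=\psi^*(x,x'')$, the
function $v(x,x')v(x',x'')v(x,x'')^{-1}$ is $T\times T\times T$-invariant, so
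it is a.e.\ equal to a constant $b$. Fix a typical $x''$ and put
$w=v(\cdot,x'')$. Then $v=b\,w^*$ a.e., and therefore
$$
\psi(x)w(Tx)w(x)^{-1}=\psi(x')w(Tx')w(x')^{-1}\quad\text{for a.e. }(x,x').
$$
By Fubini's theorem both sides are a.e.\ constant.
\end{proof}

\section{Lifting ergodicity, mild mixing and mixing}

We can now prove the theorem of Lema\'nczyk and Parreau.\footnote{In the
numbering of the arXiv version of \cite{Le-Pa2}, part (i) covers
Propositions~5 and~9, Lemma~5 and Corollary~4; part (ii) covers
Proposition~11; part (iii) covers Proposition~10, Corollary~5 and Remarks~6
and~7; part (iv) covers Corollary~6 and the first assertion of Proposition~13.}

\begin{Th}[\cite{Le-Pa2}]\label{main}
Let $T$ be ergodic.
\begin{enumerate}
\item[\rm(i)] There is a factor $\ca_\Lambda$ of $\cs$ with
$L^2(\ca_\Lambda)=H_{\lf}$, and $x\mapsto S_{\va(x)}|_{\ca_\Lambda}$ is a
coboundary in $K(\ca_\Lambda)$. All $\tfs$-invariant functions are
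$\cb\ot\ca_\Lambda$-measurable, and $\tfs$ is ergodic if and only if
$\ca_\Lambda$ is trivial.

\item[\rm(ii)] If $T$ is weakly mixing, there is a factor $\ca_\Sigma$ of $\cs$
with $L^2(\ca_\Sigma)=H_{\svf}$, and {\rm(\ref{coh})} holds on $\ca_\Sigma$ for
some $U$ and $W$. In particular, $\tfs|_{\cb\ot\ca_\Sigma}$ is relatively
isomorphic to $T\times U$.

\item[\rm(iii)] If $T$ is mildly mixing, all rigid functions of $\tfs$ are
$\cb\ot\ca_\Sigma$-measurable, and $\tfs$ is mildly mixing if and only if $U$
is. If it is not, then $U$ is rigid on a non-trivial factor
$\ca\subset\ca_\Sigma$ of $\cs$.

\item[\rm(iv)] If $T$ is mixing, then $(\tfs)^n\to0$ weakly on
$L^2(\cb\ot\ca_\Sigma)^\perp$, and $\tfs$ is mixing if and only if $U$ is.
\end{enumerate}
\end{Th}

In particular, if mild mixing or mixing does not lift from $T$ to $\tfs$, then
the factor $\ca_\Sigma$, on which the Rokhlin cocycle is a quasi-coboundary,
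is non-trivial.

\subsection{Invariant functions and the coboundary factor}

Part (i) is contained in the following statement.

\begin{Prop}\label{erg}
Let $T$ be ergodic. There are a factor $\ca$ of $\cs$ and a measurable
$W:X\to K(\ca)$ such that $S_{\va(x)}|_{\ca}=W_xW_{Tx}^{-1}$ a.e., and:
\begin{enumerate}
\item[\rm(a)] the $R$-invariant elements of $L^2(X;H)$ are exactly the maps
$x\mapsto W_xk$ with $k\in L^2(\ca)$;
\item[\rm(b)] $\ca$ contains every factor $\ca'$ for which
$x\mapsto S_{\va(x)}|_{\ca'}$ is a coboundary in $K(\ca')$;
\item[\rm(c)] $L^2(\ca)=H_{\lf}$.
\end{enumerate}
\end{Prop}

\begin{proof}
Choose sets $E_1,E_2,\dots$ generating the $\sigma$-algebra of $R$-invariant
sets. The invariant function $F=\sum_j3^{-j}1_{E_j}$ generates it as well.
Apply Proposition~\ref{key} to $F$ with $n_i=1$, and let $\ca$ and $W$ be the
resulting factor and transfer function. Here $U^{n_i}\to\Id$ means $U=\Id$.

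(a) Since $F$ is $\cb\ot\ca$-measurable, so is every invariant function. On
$\cb\ot\ca$, the operator $J$ conjugates $R$ to $T\times\Id$. As $T$ is ergodic,
the invariant functions of $T\times\Id$ are the constant maps
$x\mapsto k\in L^2(\ca)$.

(b) Let $S_{\va(x)}|_{\ca'}=W'_x(W'_{Tx})^{-1}$. For $k\in L^2(\ca')$ the map
$x\mapsto W'_xk$ is $R$-invariant, so $W'_xk\in L^2(\ca)$ a.e. Choose an $x$
which is good for a countable dense set of $k$. Then
$L^2(\ca')=W'_xL^2(\ca')\subset L^2(\ca)$.

(c) Let $P$ be the orthogonal projection on the $R$-invariant functions, and
let $h\in H$. By (a), $P(f\ot h)=0$ for all $f\in L^2\xbm$ if and only if
$\langle h,W_xk\rangle=0$ a.e.\ for each $k\in L^2(\ca)$. Choosing $x$ as in
(b), we see that this happens if and only if $h\perp L^2(\ca)$.

For $\chi\in\widehat G$, let $V_\chi f=(\chi\circ\va)\cdot f\circ T$ and let
$P_\chi$ be the orthogonal projection on the fixed vectors of this unitary
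operator of $L^2\xbm$. A fixed vector has constant modulus, so $P_\chi\ne0$ if
and only if $\chi\in\lf$. By (\ref{iter}) and Fubini's theorem,
$$
\langle R^n(f\ot h),f\ot h\rangle
=\int_{\widehat G}\langle V_\chi^nf,f\rangle\,d\sigma_h(\chi).
$$
Take Ces\`aro averages. By the mean ergodic theorem and dominated convergence,
$\chi\mapsto\|P_\chi f\|^2$ is Borel and
$$
\|P(f\ot h)\|^2=\int_{\widehat G}\|P_\chi f\|^2\,d\sigma_h(\chi).
$$
Letting $f$ run over a countable dense set, we find that $\lf$ is Borel and
that $h\perp L^2(\ca)$ if and only if $\sigma_h(\lf)=0$. Thus
$L^2(\ca)^\perp=H_{\lf}^\perp$.
\end{proof}

\subsection{The quasi-coboundary factor}

Let $T$ be weakly mixing. Then Proposition~\ref{erg} applies to $T\times T$ and
$\va^*$. We define $\ca_\Sigma$ to be the factor which it provides, and we
write $R_*=(T\times T)_{\va^*,\cs}$.

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(ii)}]
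Lemma~\ref{square} with $K=\mathbb T$ gives $\Lambda_{\va^*}=\svf$, so
$L^2(\ca_\Sigma)=H_{\svf}$. The same lemma with $K=K(\ca_\Sigma)$ and
$\psi(x)=S_{\va(x)}|_{\ca_\Sigma}$ gives (\ref{coh}).
\end{proof}

We keep these $U\in K(\ca_\Sigma)$ and $W:X\to K(\ca_\Sigma)$ for the rest of
the paper.

\subsection{Lifting mild mixing}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(iii)}]
Let $R^{n_i}F\to F$, where $n_i\to\infty$. Proposition~\ref{key} gives $h$, the
factor $\ca=\ca_h$, and $U',W'$ such that
$$
F(x)=W'_xh,\qquad S_{\va(x)}|_{\ca}=U'W'_x(W'_{Tx})^{-1},\qquad (U')^{n_i}\to\Id.
$$
Then $S_{\va^*}|_{\ca}$ is a coboundary in $K(\ca)$, so $\ca\subset\ca_\Sigma$
by Proposition~\ref{erg}(b). Hence $F$ is $\cb\ot\ca_\Sigma$-measurable.

Moreover $U|_{\ca}=U'$. Indeed, $v(x)=W'_x(W_x|_{\ca})^{-1}$ satisfies
$v(x)v(Tx)^{-1}=U|_{\ca}(U')^{-1}$. So $v^*$ is $T\times T$-invariant, hence
constant, and then $v$ is constant too.

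If $R$ is not mildly mixing, we can take $F$ non-constant. Then $h$ is
non-constant, so $\ca$ is a non-trivial factor on which $U$ is rigid.
Conversely, $U$ is a factor of $R$ by (ii), so it is mildly mixing if $R$ is.
\end{proof}

\subsection{Lifting mixing}\label{secmix}

If $T$ is mixing, then for all $b_1,b_2\in L^2(X;H)$
\begin{equation}\label{mix}
\int\langle b_1(T^nx),b_2(x)\rangle\,d\mu(x)\longrightarrow
\iint\langle b_1(x),b_2(x')\rangle\,d\mu(x)\,d\mu(x').
\end{equation}
For elementary tensors this is the definition of mixing, and the general case
follows by linearity and density.

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(iv)}]
Let $F_j=f_j\ot h_j$ $(j=1,2)$, where $f_1,f_2$ are bounded Borel functions,
$h_1\perp L^2(\ca_\Sigma)$ and $\|h_2\|=1$. For the first assertion it is
enough to show that $\langle R^nF_1,F_2\rangle\to0$. Define, at every point of
$X\times X$,
$$
D_k(x,x')=f_1(T^kx)\ov{f_2(T^kx')}\,S_{\va^{(k)}(x)}S_{\va^{(k)}(x')}^{-1}h_1,
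\qquad M_N=\frac1N\sum_{k=0}^{N-1}D_k.
$$
We have $D_k=R_*^kD_0$. By Proposition~\ref{erg}(a), the $R_*$-invariant
functions take their values in $L^2(\ca_\Sigma)$, so $D_0$ is orthogonal to
them. By the mean ergodic theorem, $M_N\to0$ in $L^2(X\times X;H)$.

As $\va^{(n+k)}(x)=\va^{(n)}(x)\va^{(k)}(T^nx)$, for each $k\ge0$ we have
$$
\langle R^nF_1,F_2\rangle=\langle R^{n+k}F_1,R^kF_2\rangle
=\int\langle S_{\va^{(n)}(x)}D_k(T^nx,x),h_2\rangle\,d\mu(x).
$$
Averaging over $k<N$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{cs}
|\langle R^nF_1,F_2\rangle|^2\le\int\|M_N(T^nx,x)\|^2\,d\mu(x).
\end{equation}
Since $G$ is Abelian,
$\langle D_k(x,x'),D_l(x,x')\rangle=\langle b_1^{kl}(x),b_2^{kl}(x')\rangle$,
where
$$
b_j^{kl}(x)=f_j(T^kx)\ov{f_j(T^lx)}\,S_{\va^{(k)}(x)}S_{\va^{(l)}(x)}^{-1}h_1
\qquad(j=1,2).
$$
So we may expand the square in (\ref{cs}) and apply (\ref{mix}) to each of the
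$N^2$ terms. This gives
$$
\limsup_{n\to\infty}|\langle R^nF_1,F_2\rangle|^2
\le\iint\|M_N(x,x')\|^2\,d\mu(x)\,d\mu(x'),
$$
and the right-hand side tends to $0$ as $N\to\infty$.

It follows that $R$ is mixing if and only if $R|_{\cb\ot\ca_\Sigma}$ is. By
(ii) the latter is isomorphic to $T\times U$, which is mixing if and only if
$U$ is.
\end{proof}

\begin{Remark}
Local compactness of $G$ was used only for the equalities
$L^2(\ca_\Lambda)=H_{\lf}$ and $L^2(\ca_\Sigma)=H_{\svf}$. If the two factors
are defined by Proposition~\ref{erg}(a),(b), applied to $(T,\va)$ and to
$(T\times T,\va^*)$, then the rest of Theorem~\ref{main} holds, with the same
proof, for every Abelian Polish group $G$ and every continuous homomorphism
$G\to\Aut(\cc)$. In particular it holds for every measurable Rokhlin cocycle
$X\to\Aut(\cc)$ whose values commute.
\end{Remark}

\end{document}
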